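\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Notation}[equation]{Notation}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Situation}[equation]{Situation}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\cO{\mathcal O}
\def\cM{\mathcal M}
\def\cH{\mathcal H}
\def\cS{\mathcal S}
\def\fB{\mathfrak B}
\def\fC{\mathfrak C}
\def\fD{\mathfrak D}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{On reduced orbit modules for $p$-Sylow subgroups\\ of finite classical groups}
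\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guo, Jedlitschky and Dipper showed that the main separated orbit modules of the $p$-Sylow subgroup $U$ of a finite group of Lie type $\fB_n$ or $\fD_n$, $p$ odd, are isomorphic or orthogonal. They left open type $\fC_n$, and asked whether these modules give a supercharacter theory. For every finite orthogonal, symplectic and unitary group, in every characteristic, we construct induced $U$-modules which are pairwise isomorphic or orthogonal and into which the regular module decomposes. In types $\fB_n$ and $\fD_n$, $p$ odd, these are the main separated orbit modules. In type $\fC_n$, $n\geq2$, no set of orbit modules has the conjectured property, but our modules are direct summands of the main separated ones and decompose all Andr\'e-Neto supercharacters. The modules give a supercharacter theory precisely for $\fB_n,\fC_n$ with $n\leq 2$, for $\fD_n,{}^2\fD_n$ with $n\leq3$, and for unitary groups in dimension at most $5$.
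\end{abstract}

\section{Introduction}

A classification of the irreducible characters of the finite unitriangular groups is a wild problem. Andr\'e \cite{A} and Yan \cite{Y} therefore grouped these characters into families which can be described, and Diaconis and Isaacs \cite{DI} derived from this the notion of a supercharacter theory. For odd $p$, Andr\'e and Neto \cite{AN1,AN2} constructed such a theory for the $p$-Sylow subgroups $U$ of the groups of type $\fB_n$, $\fC_n$ and $\fD_n$ in characteristic $p$. Andrews \cite{An1} and Andr\'e, Freitas and Neto \cite{AFN} extended it to other groups defined by involutions, among them the unitary ones, again for odd $p$.

A finer partition of the irreducible characters was found by Jedlitschky \cite{J} in type $\fD_n$ and developed by Guo, Jedlitschky and Dipper in \cite{GJD1,GJD2}. They write $\C U$ as a direct sum of monomial orbit modules $\C\cO_A$, where $A$ is a matrix, and single out the main separated ones. The main theorem of \cite{GJD2} says that two of these are isomorphic or orthogonal, provided that they have no main condition on the anti-diagonal. This proviso is empty in types $\fB_n$ and $\fD_n$. That paper ends with two problems. The first is the conjecture that in type $\fC_n$, too, the Andr\'e-Neto supercharacters decompose into orbit characters which are equal or orthogonal. The second is the question whether the orbit characters belong to a supercharacter theory.

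In this paper we settle both problems, and remove the restrictions on the type and on the characteristic. For every finite orthogonal, symplectic or unitary group we define a family of induced $U$-modules, called path modules. Our main theorem \ref{main} states that they are pairwise isomorphic or orthogonal and that $\C U$ is a direct sum of them. In the setting of \cite{GJD2} each main separated orbit module $\C\cO_A$ has a path module $\cM_A$ as a direct summand, and $\cM_A=\C\cO_A$ if there is no anti-diagonal main condition. We determine when two modules $\cM_A$ are isomorphic (\ref{iso}), and show that they decompose the Andr\'e-Neto supercharacters, also in type $\fC_n$ (\ref{AN}). The passage to a summand cannot be avoided, since the conjecture as stated is false for all $n\geq2$ (\ref{counter}). The answer to the second problem is negative from $\fB_3$, $\fC_3$ and $\fD_4$ on, and positive below these ranks (\ref{sct}).

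The idea of comparing stabilizer characters row by row comes from \cite{J,GJD2}. We carry it out for a class of subgroups of $U$ which is closed under removing the first row. The induction step is a form of the method of little groups, which was applied to these groups by Andrews \cite{An2} and, for characters attached to orthogonal rook placements, by Ignatev and Venchakov \cite{IV,V}. On anti-diagonal rows we use Vergne's construction of polarizations \cite{Ve}, in place of the fixed Lagrangian subspace used in \cite{AN1,V}.

Section \ref{setup} fixes notation. In section \ref{secsteps} we treat the first row, and in section \ref{secpaths} we define the path modules and compare them with orbit modules. Section \ref{secmain} contains the main theorem and its consequences, and the last section deals with supercharacter theories.

\section{Set up}\label{setup}

All modules are right modules over $\C$. For the geometry of classical groups we refer to \cite{T}.

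\begin{Notation}\label{spaces}
Let $q$ be a power of an arbitrary prime $p$. Let $W=\F^N$ be the space of row vectors $x=(x_1,\dots,x_N)$, with natural basis $e_1,\dots,e_N$, and put $\bar i=N+1-i$. Matrices act from the right. The space $W$ carries a form $(\ ,\ )$, linear in the first variable and with $(y,x)=\eps(x,y)^\sigma$, of one of the following kinds.
\begin{itemize}
\item[(O)] $\F=\F_q$, $\sigma=1$, $\eps=1$, and $N=2r+1$ or $2r+2$. The form is the polar form of a quadratic form $Q$ which vanishes on no non-zero vector of $\rad W$. The radical is non-zero only if $p=2$ and $N$ is odd, and then it is a line.
\item[(S)] $\F=\F_q$, $p$ is odd, $\sigma=1$, $\eps=-1$, and $N=2r$. The form is non-degenerate alternating.
\item[(H)] $\F=\F_{q^2}$, $c^\sigma=c^q$, $\eps=1$, and $N=2r$ or $2r+1$. The form is non-degenerate hermitian.
\end{itemize}
We assume that $W$ is the orthogonal sum of the hyperbolic planes $\langle e_i,e_{\bar i}\rangle$, $i\leq r$, with $e_i,e_{\bar i}$ isotropic and $(e_i,e_{\bar i})=1$, and of the span of the remaining basis vectors. In case (O) isotropic means singular, and isometries preserve $Q$. For $0\leq i\leq r$ put
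\[
F_i=\langle e_{\bar i},\dots,e_{\bar 1}\rangle,\qquad F_i^\perp=\langle e_{i+1},\dots,e_N\rangle,\qquad W_i=F_i^\perp/F_i\cong\langle e_{i+1},\dots,e_{\overline{i+1}}\rangle .
\]
Let $U$ be the group of isometries acting trivially on all factors of the flag
\[
0=F_0\subset\dots\subset F_r\subseteq F_r^\perp\subset\dots\subset F_0^\perp=W .
\]
The space $W_i$ is of the same kind, with $r-i$ in place of $r$. Its group $U_i$ is both a quotient and a subgroup of $U$. We fix a non-trivial character $\theta$ of $(\F,+)$.\hfill$\square$
\end{Notation}

Thus $U$ is a $p$-Sylow subgroup of a group of type $\fB_r$, $\fD_{r+1}$ or ${}^2\fD_{r+1}$ in case (O), of type $\fC_r$ in case (S), and of a unitary group in case (H). Symplectic groups in characteristic $2$ are covered by (O), since $\mathrm{Sp}_{2r}(q)\cong\mathrm{O}_{2r+1}(q)$ for even $q$.

Every isometry $u$ satisfies
\begin{equation}\label{adj}
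(x(u-1),y)=(x,y(u^{-1}-1)).
\end{equation}
It follows that $u$ fixes each vector $y$ orthogonal to $W(u-1)$. Indeed $y(u^{-1}-1)\in\rad W$, and in case (O) the equation $Q(yu^{-1})=Q(y)$ forces this vector to be zero.

\begin{Notation}\label{eichler}
Let $r\geq1$ and $f=e_{\bar1}$. Vectors of $f^\perp$ are read modulo $F_1$ whenever they are compared with subspaces of $W_1$. The kernel $R$ of $U\to U_1$ consists of the Eichler transformations
\[
\rho(w,t):\ x\mapsto x+(x,f)w+\big(t(x,f)-\eps(x,w)\big)f ,
\]
where $w\in f^\perp$ and $t^\sigma+\eps t+(w,w)=0$, with $t=-Q(w)$ in case (O). The map $\rho(w,t)\mapsto w+F_1$ is a homomorphism onto $W_1$. Its kernel $Z=\{\rho(0,t)\}$ is central in $U$. It is trivial in case (O), and otherwise isomorphic to $\F^-=\{c\in\F\mid c+\eps c^\sigma=0\}$.

A vector $a$ with $(a,f)=1$ becomes isotropic after adding a multiple of $f$. Then $\langle a,f\rangle^\perp\cong W_1$, and $\Stab_U(a)\cong U_1$ is a complement to $R$.\hfill$\square$
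\end{Notation}

\begin{Situation}\label{GJD}
The papers \cite{GJD1,GJD2} treat odd $p$ and types $\fB_n,\fC_n,\fD_n$, with anti-diagonal Gram matrix. Let $V$ be the space of matrices supported on the positions $(i,j)$ with $i<j<\bar i$, and in type $\fC_n$ also on the positions $(i,\bar i)$ with $i\leq n$. We regard row $i$ of $A\in V$ as the linear form $\varphi_i(x)=\sum_jA_{ij}x_j$. It is determined by its restriction to $F_i^\perp$. The group $U$ acts on $V$, row $i$ of $A.u$ being $x\mapsto\varphi_i(xu^{-1})$ on $F_i^\perp$. The \textbf{orbit module} $\C\cO_A$ is induced from the linear character $u\mapsto\theta(\sum A_{ij}u_{ij})$ of
\[
\Stab(A)=\{u\in U\mid \varphi_i(x(u-1))=0\text{ for all $i$ and all }x\in F_i^\perp\}.
\]
The position of the rightmost non-zero entry of a row is a \textbf{main condition}. The \textbf{verge} of $A$ is obtained by deleting all other entries; it is constant on orbits. The matrix $A$ is \textbf{main separated} if its main conditions lie in different columns, and row $i$ is zero whenever there is a main condition $(j,\bar i)$ with $j<i$. We call row $i$ \textbf{anti-diagonal} if $(i,\bar i)$ is a main condition, and \textbf{ordinary} otherwise.\hfill$\square$
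\end{Situation}

\section{Stabilizers and steps}\label{secsteps}

We work with the stabilizers of spaces of linear forms. For a subspace $Y\leq W$ put
\[
G(Y)=\{u\in U\mid W(u-1)\subseteq Y\}.
\]
This is a subgroup leaving $Y$ invariant, and $G(W)=U$. For $Y'\leq W_i$ we write $G_i(Y')$ for the analogous subgroup of $U_i$. In this section $r\geq1$, $G=G(Y)$ and $K=G\cap R$, and $E$ denotes the image of $Y\cap f^\perp$ in $W_1$.

\begin{Lemma}\label{onto}
The image of $G$ in $U_1$ is $G_1(E)$. Moreover:
\begin{itemize}
\item[1)] If $f\in Y$, then $K=\{\rho(w,t)\mid w\in E\}$, and $\Stab_G(a)$ is a complement to $K$ for every $a$ with $(a,f)=1$.
\item[2)] If $f\notin Y$, then either $K=1$, or $\rad W\neq0$, $|K|=2$ and $\delta(u)=(-1)^{\rank(u-1)}$ is a linear character of $G$ which is non-trivial on $K$.
\end{itemize}
\end{Lemma}

\begin{proof}
Since $W(u-1)\subseteq f^\perp$ for all $u\in U$, we may assume $Y\subseteq f^\perp$. Clearly $G$ maps into $G_1(E)$. If $f\in Y$, then $Y$ is the full preimage of $E$, and the claims follow from \ref{eichler}.

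Suppose $f\notin Y+\rad W$. Then there is an isotropic $a\in Y^\perp$ with $(a,f)=1$. By \eqref{adj} the group $G$ fixes $a$. The isometry $\langle a,f\rangle^\perp\cong W_1$ takes $Y$ to $E$, so $G\cong G_1(E)$.

In the remaining case $p=2$, $f\notin Y$, and $Y$ contains $y=f+e$ with $0\neq e\in\rad W$. Note that $Q(y)\neq0$. Choose a hyperplane $W'\supseteq Y$ with $f\notin W'$. Then $W=W'\oplus\rad W$, so $W'$ is non-degenerate, and $G$ acts faithfully on $W'$. The subspace $X=f^\perp\cap W'=y^\perp\cap W'$ maps isometrically onto $W_1$, taking $Y$ to $E$.

Let $u_1\in G_1(E)$. By Witt's theorem it extends from $X$ to an isometry $u$ of $W'$, and we let $u$ fix $e$. As $y$ spans $\rad X$, it is fixed by $u$. Hence so is $f$, and $u\in U$. By \eqref{adj}, applied in $X$, the element $u$ fixes $Y^\perp\cap W'$ pointwise. Therefore $W'(u-1)\subseteq Y$ and $u\in G$. The group $K$ consists of the isometries of $W'$ which are trivial on $X$, that is, of $1$ and the reflection in $y$. Finally $\delta$ is given by the Dickson invariant of $W'$, which is a homomorphism \cite[Chapter 11]{T}.
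\end{proof}

In cases (S) and (H) let $0=X_0\subseteq\dots\subseteq X_m=E$ be the intersections of $E$ with the members of the flag of $W_1$, and put
\begin{equation}\label{defL}
L=\sum\nolimits_l\rad X_l,\qquad M=E\cap L^\perp .
\end{equation}

\begin{Lemma}\label{vergne}
We have $L=\rad M$ and $L^\perp=M+E^\perp$, and $M(u-1)\subseteq L$ for all $u\in G$. In case (S), $M=L$.
\end{Lemma}

\begin{proof}
Put $L_l=\sum_{k\leq l}\rad X_k$ and $M_l=M\cap X_l$. For $k\geq l$ we have $\rad X_k\perp X_l$. Hence $L$ is totally isotropic and $M_l=X_l\cap L_l^\perp$. Since $\rad X_l\subseteq L_l$, taking orthogonal spaces twice inside $X_l$ gives $X_l\cap M_l^\perp=L_l$, and so $\rad M_l=L_l$. The case $l=m$ gives the first two claims.

All these subspaces are $G$-invariant, and $M_l(u-1)\subseteq M_{l-1}$. Assume that $M_{l-1}(u-1)\subseteq L$ for all $u\in G$. Then \eqref{adj} shows $M_l(u-1)\perp M_{l-1}$, whence $M_l(u-1)\subseteq L_{l-1}$. This proves the third claim by induction. In case (S) the flag is complete, so $\dim M_l/L_l$ increases by at most one at each stage. It is even, and hence always zero.
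\end{proof}

Consider the Heisenberg group
\[
\cH=\{(m,c)\in M/L\times\F\mid c+\eps c^\sigma+(m,m)=0\},
\]
with product $(m,c)(m',c')=(m+m',c+c'-(m,m'))$. The form on $M/L$ is non-degenerate, and $c\mapsto c-\eps c^\sigma$ maps $\F$ onto $\F^-$. So every non-trivial character $\zeta$ of the centre $\F^-$ lies under a unique irreducible character $\tau_\zeta$ of $\cH$, of degree $|M/L|^{1/2}$. In case (S) we simply have $\tau_\zeta=\zeta$.

\begin{Defn}\label{steps}
A \textbf{step} for $Y$ is a triple $(P,\psi,Y')$, consisting of a subgroup $P\leq G$, a character $\psi$ of $P$ and a subspace $Y'\leq W_1$, of one of the following kinds.
\begin{itemize}
\item[a)] If $f\notin Y$, the \textbf{arm steps} are $(G,1,E)$ and, if $K\neq1$, also $(G,\delta,E)$.
\item[b)] If $f\in Y$, each linear form $\varphi$ on $E$ gives the \textbf{linear step} $(P_\varphi,\psi_\varphi,\ker\varphi)$, where
\[
P_\varphi=\{u\in G\mid\varphi(W_1(u-1))=0\},\qquad \psi_\varphi(u)=\theta\big(\varphi(e_1(u-1))\big).
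\]
\item[c)] If $f\in Y$ and we are in case (S) or (H), each $a\in W$ with $(a,f)=1$ and each $\zeta\neq1$ give the \textbf{anti-diagonal step} $(P_a,\psi_{a,\zeta},E)$, where
\[
P_a=\{u\in G\mid a(u-1)\in M\},\qquad \psi_{a,\zeta}(u)=\tau_\zeta\big(a(u-1)+L,\ (a(u-1),a)\big).
\]
\end{itemize}
Two steps are equal if their three components are.\hfill$\square$
\end{Defn}

These are indeed characters, because
\[
a(uu'-1)=a(u-1)u'+a(u'-1).
\]
In b) this shows that $\psi_\varphi$ is multiplicative. Moreover $\psi_\varphi$ does not change if $e_1$ is replaced by any $a$ with $(a,f)=1$. In c) write $(m(u),c(u))$ for the argument of $\tau_\zeta$. It lies in $\cH$ since $(au,au)=(a,a)$. By \ref{vergne} the map $m$ is a homomorphism, and
\[
c(uu')=(a(u-1),au'^{-1})+c(u')=c(u)+c(u')-(m(u),m(u')).
\]
Conjugation by $g\in U$ takes steps for $Y$ to steps for $Yg$, replacing $\varphi$ by $x\mapsto\varphi(xg^{-1})$ and $a$ by $ag$.

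\begin{Prop}\label{stepprop}\quad
\begin{itemize}
\item[1)] For every step, $P$ maps onto $G_1(Y')$, and $\psi$ is irreducible on $P\cap R$.
\item[2)] Let $(P,\psi,Y')$ and $(\tilde P,\tilde\psi,\tilde Y')$ be steps for $Y$. If $\psi$ and $\tilde\psi$ have a common constituent on $P\cap\tilde P\cap R$, then the steps are equal. The steps given by $(a,\zeta)$ and $(\tilde a,\tilde\zeta)$ are equal if and only if $\zeta=\tilde\zeta$ and $\tilde a-a\in L^\perp$.
\item[3)] The regular character of $K$ is a sum of characters $\Ind_{P\cap R}^K\psi$ belonging to steps for $Y$.
\end{itemize}
\end{Prop}

\begin{proof}
For $f\notin Y$ everything follows from \ref{onto}, so let $f\in Y$. The group $P_\varphi$ is the preimage of $G_1(\ker\varphi)$ in $G$. The restrictions of the $\psi_\varphi$ to $K$ are the distinct linear characters of $K/Z\cong E$, and their sum is $\Ind_Z^K1$. Since anti-diagonal steps are non-trivial on $Z$, it remains to consider these among themselves.

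The group $P_a$ contains $\Stab_G(a)$, so it maps onto $G_1(E)$. The subgroup $K_M=P_a\cap R=\{\rho(w,t)\mid w\in M\}$ does not depend on $a$, and
\[
m(\rho(w,t))=w+L,\qquad c(\rho(w,t))=(w,a)-(a,w)+\eps t .
\]
Hence $K_M$ maps onto $\cH$, which proves 1).

The elements $\rho(w,t)$ with $w\in L$ act in $\psi_{a,\zeta}$ by the scalars $\zeta\big((w,a)-(a,w)+\eps t\big)$. These scalars determine $\zeta$. Replacing $a$ by $a+d$ multiplies them by $\zeta\big((w,d)-(d,w)\big)$, and this factor is $1$ for all $w\in L$ if and only if $d\in L^\perp$. To prove 2) we must therefore show that adding $d\in L^\perp=M+E^\perp$ to $a$ does not change the step. If $d\in E^\perp$, and in particular if $d\in F_1$, then $d$ is orthogonal to $W(u-1)$ for all $u\in G$. So $G$ fixes $d$, and $P_a$, $m$ and $c$ are unchanged. If $d\in M$, then $a+d\equiv ak$ modulo $F_1$ for some $k\in K_M$, and conjugation by $k\in P_a$ fixes the step.

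For fixed $\zeta$ we have thus found $|L|$ distinct irreducible characters of $K_M$ over one character of $Z$. The squares of their degrees add up to $|L|\,|M/L|=|K_M:Z|$, so there are no others. Inducing the regular character of $Z$ first to $K_M$ and then to $K$ now gives 3).
\end{proof}

\section{Paths and reduced orbit modules}\label{secpaths}

\begin{Defn}\label{paths}
If $r=0$, the only \textbf{path} for $Y$ is the empty one, with trivial group and trivial character. If $r\geq1$, a path $\gamma$ for $Y$ consists of a step $(P,\psi,Y')$ for $Y$, followed by a path $\gamma'$ for $Y'\leq W_1$. We let $H_\gamma$ be the preimage of $H_{\gamma'}$ in $P$, and $\Psi_\gamma$ the character $\psi\,\Psi_{\gamma'}$ of $H_\gamma$. The \textbf{path module} $\cM_\gamma$ is the module affording
\[
\chi_\gamma=\Ind_{H_\gamma}^{G(Y)}\Psi_\gamma=\Ind_P^{G(Y)}(\psi\,\chi_{\gamma'}).
\]
The path modules of $U$ are those for $Y=W$.\hfill$\square$
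\end{Defn}

The group $G(Y)$ permutes the paths for $Y$ by conjugation, compatibly with $\gamma\mapsto(H_\gamma,\Psi_\gamma)$.

For the rest of this section we are in situation \ref{GJD}. Let $A$ be main separated. Let $Y_i\leq W_i$ be the common kernel of those $\varphi_j$ with $j\leq i$ which vanish on $F_i$. Define $E_i\leq W_i$ in the same way, using only $j<i$. Only ordinary rows enter these definitions, and $Y_0=W$.

At most one of the forms defining $Y_{i-1}$ is non-zero on $e_{\bar i}$, because the main conditions lie in different columns. There is such a form exactly if column $\bar i$ contains a main condition above row $i$. In both cases $E_i$ is the space $E$ which section \ref{secsteps} attaches to $Y_{i-1}\leq W_{i-1}$. So row $i$ determines a step for $Y_{i-1}$, with third component $Y_i$, as follows.
\begin{itemize}
\item If $e_{\bar i}\notin Y_{i-1}$, then row $i$ is zero, and we take the unique arm step.
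\item If $e_{\bar i}\in Y_{i-1}$ and row $i$ is ordinary, we take the linear step given by $\varphi_i|_{E_i}$.
\item If row $i$ is anti-diagonal, put $z_i=-A_{i\bar i}$. On $F_{i-1}^\perp$ we have $\varphi_i=z_i(\,\cdot\,,a_i)$ for some $a_i\in F_{i-1}^\perp$ with $(a_i,e_{\bar i})=1$. We take the step given by $a_i$ and $\zeta(c)=\theta(z_ic)$, and write $L_i\leq E_i$ for the subspace \eqref{defL}.
\end{itemize}

\begin{Defn}
These steps form a path $\gamma(A)$ for $W$. We write $H_A,\Psi_A,\chi_A,\cM_A$ for the objects attached to it, and call $\cM_A$ the \textbf{reduced orbit module} of $A$. Putting $a_i=e_i$ for ordinary rows, we have
\begin{align*}
H_A&=\{u\in U\mid u\text{ fixes the ordinary rows, and }a_i(u-1)+F_i\in L_i\text{ for the others}\},\\
\Psi_A(u)&=\theta\Big(\sum\nolimits_i\varphi_i(a_i(u-1))\Big).\tag*{$\square$}
\end{align*}
\end{Defn}

\begin{Prop}\label{compare}
Every path for $W$ is of the form $\gamma(A)$, and $\gamma(A.u)=\gamma(A)^u$ for $u\in U$. The module $\cM_A$ is a direct summand of $\C\cO_A$. If $A$ has no anti-diagonal row, then $\cM_A=\C\cO_A$.
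\end{Prop}

\begin{proof}
Given a path, we construct the rows of $A$ from the top. An arm step gives a zero row. An anti-diagonal step gives the restriction of $z_i(\,\cdot\,,a)$ to $F_i^\perp$, where $\zeta(c)=\theta(z_ic)$. For a linear step we extend $\varphi$ from $E_i$ to $W_i$. We then subtract multiples of the forms defining $E_i$, until the row is zero or ends in a column containing no earlier main condition. The resulting matrix is main separated and has the given path. The formula for $\gamma(A.u)$ is clear from the construction.

An element $u$ fixes an anti-diagonal row $i$ if and only if $a_i(u-1)\in F_i$. So $\Stab(A)\leq H_A$, with equality if all rows are ordinary. Since $a_i-e_i\in F_i^\perp$, the restriction of $\Psi_A$ to $\Stab(A)$ is $u\mapsto\theta(\sum A_{ij}u_{ij})$. The remaining claims follow by Frobenius reciprocity.
\end{proof}

\section{The Main Theorem}\label{secmain}

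We return to the general setting of \ref{spaces}.

\begin{Theorem}\label{main}
Let $Y\leq W$ and $G=G(Y)$, for instance $G=U$. Let $\gamma$ and $\tilde\gamma$ be paths for $Y$, and let $T_\gamma$ be the stabilizer of $\gamma$ in $G$.
\begin{itemize}
\item[1)] $\Psi_\gamma$ is irreducible. If $\Psi_\gamma$ and $\Psi_{\tilde\gamma}$ have a common constituent on $H_\gamma\cap H_{\tilde\gamma}$, then $\gamma=\tilde\gamma$.
\item[2)] If $\gamma$ and $\tilde\gamma$ are conjugate under $G$, then $\cM_\gamma\cong\cM_{\tilde\gamma}$. Otherwise these modules have no common constituent. Moreover $\dim\End_{\C G}\cM_\gamma=|T_\gamma:H_\gamma|$.
\item[3)] $\C G$ is isomorphic to a direct sum of path modules.
\end{itemize}
In particular, every irreducible character of $G$ occurs in exactly one of the characters $\chi_\gamma$, and $\chi_\gamma$ is proportional to $\sum\eta(1)\eta$, where $\eta$ runs through its irreducible constituents.
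\end{Theorem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $(P,\psi,Y')$ be the first step of $\gamma$.

1) The character $\psi$ is irreducible on $P\cap R$. So Gallagher's theorem gives $\langle\psi\alpha,\psi\beta\rangle_D=\langle\alpha,\beta\rangle_{D/(P\cap R)}$ for every group $D$ between $P\cap R$ and $P$, and all characters $\alpha,\beta$ of $D/(P\cap R)$. Taking $D=H_\gamma$ shows that $\Psi_\gamma$ is irreducible.

Now suppose that $\Psi_\gamma$ and $\Psi_{\tilde\gamma}$ have a common constituent, and let $(\tilde P,\tilde\psi,\tilde Y')$ be the first step of $\tilde\gamma$. On $P\cap\tilde P\cap R$ the two characters are multiples of $\psi$ and $\tilde\psi$. By \ref{stepprop} the first steps are equal. Taking $D=H_\gamma\cap H_{\tilde\gamma}$, we see that $\Psi_{\gamma'}$ and $\Psi_{\tilde\gamma'}$ have a common constituent on $H_{\gamma'}\cap H_{\tilde\gamma'}$. By induction $\gamma'=\tilde\gamma'$.

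2) By 1) a path is determined by its group and its character. Hence $H_\gamma$ is a normal subgroup of $T_\gamma$. By 1) and Mackey's formula, $\langle\chi_\gamma,\chi_{\tilde\gamma}\rangle$ is the number of double cosets $H_{\tilde\gamma}gH_\gamma$ with $\tilde\gamma^g=\gamma$. This gives all claims.

3) By \ref{stepprop} the regular character of $G$ is a sum of characters
\[
\Ind_{P\cap R}^G\psi=\Ind_P^G(\psi\cdot\mathrm{reg}),
\]
where $\mathrm{reg}$ is the regular character of $P/(P\cap R)\cong G_1(Y')$. By induction $\mathrm{reg}$ is a sum of characters $\chi_{\gamma'}$, and 3) follows. The last assertion results from 2) and 3).
\end{proof}

\begin{Cor}\label{irr}
Let $\gamma$ consist of the step $(P,\psi,Y')$ and the path $\gamma'$. If $\cM_{\gamma'}$ is irreducible, and if $P=G$ or $E=W_1$, then $\cM_\gamma$ is irreducible. Consequently all path modules are irreducible if $r\leq 1$, and all path modules of $U$ are irreducible if $r=2$.
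\end{Cor}

\begin{proof}
The stabilizer of the first step in $G$ is $P$. This is trivial if $P=G$. If $E=W_1$, it holds for linear steps by definition, and for anti-diagonal steps by \ref{stepprop}, since then $L^\perp=M$. So $T_\gamma\leq P$, and $T_\gamma$ maps into $T_{\gamma'}=H_{\gamma'}$. Hence $T_\gamma=H_\gamma$.

If $r=1$, then $U_1=1$ and $M=E$, so $P=G$ for every step. If $Y=W$, then $E=W_1$.
\end{proof}

For the rest of this section we are in situation \ref{GJD}. An \textbf{admissible row operation} adds a multiple of row $j$ to a lower row $i$ and projects the result into $V$, where the main condition of row $j$ is strictly to the left of that of row $i$. It preserves the verge.

\begin{Theorem}\label{iso}
Let $U$ be of type $\fB_n$, $\fC_n$ or $\fD_n$, with $p$ odd, and let $A,B\in V$ be main separated. If $A$ can be obtained from $B$ by the action of $U$ and by admissible row operations, then $\cM_A\cong\cM_B$. Otherwise $\cM_A$ and $\cM_B$ have no common constituent. Every irreducible $\C U$-module occurs in exactly one isomorphism class of reduced orbit modules.
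\end{Theorem}

\begin{proof}
An admissible row operation changes $\varphi_i$ by a form vanishing on $F_i$ and on $E_i$. By \ref{stepprop} it does not change the path. In view of \ref{compare} and \ref{main}, it remains to transform $B$ into $A$ when $\gamma(A)=\gamma(B)$. Suppose that the two matrices agree above row $i$. We make their $i$-th rows agree without changing the other rows. If the $i$-th step is an arm step, both rows are zero.

Let the $i$-th step be anti-diagonal. Then $A_{i\bar i}=B_{i\bar i}$, and the two vectors $a_i$ differ by an element of $d+E_i^\perp$ for some $d\in L_i$. By \ref{onto} and induction on $i$, the stabilizer in $U$ of the first $i-1$ rows maps onto $G_{i-1}(Y_{i-1})$. So it contains an element $g$ which induces on $W_{i-1}$ an Eichler transformation with vector $d$. As $g$ is trivial on $W_i$, it fixes the rows below row $i$ as well. Replacing $B$ by $B.g$, which has the same path, we may assume $d=0$.

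Now, for linear and anti-diagonal steps alike, the difference of the $i$-th rows is a form on $W_i$ vanishing on $E_i$. So it is a linear combination of earlier rows whose main conditions lie in distinct columns between $i$ and $\bar i$. If it is non-zero, let $k$ be the largest of these columns which occurs. This is the last column in which the $i$-th rows differ. Neither row has its main condition in column $k$, because $A$ and $B$ are main separated. Hence both have the same main condition, to the right of column $k$, and the difference is removed by admissible row operations.
\end{proof}

Without anti-diagonal rows, \ref{main}\,1) and the proof just given recover the main theorem of \cite{GJD2}.

The Andr\'e-Neto supercharacters $\xi_{A_0}$ are indexed by the main separated verges $A_0$, which are the basic pairs of \cite{AN1}. By definition $\xi_{A_0}$ is a product of elementary characters, one for each main condition $(i,k)$, with entry $z$ say. If $k\neq\bar i$, the elementary character is the restriction to $U$ of the corresponding one of the unitriangular group \cite[Section 3]{AN1}. It is thus afforded by the sum of the orbit modules whose verge has the single entry $z$ at $(i,k)$. If $k=\bar i$, it is induced from the character $u\mapsto\theta(zu_{i\bar i})$ of $\{u\in U\mid e_i(u-1)\in F_n\}$.

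\begin{Theorem}\label{AN}
In types $\fB_n$, $\fC_n$ and $\fD_n$, with $p$ odd, $\xi_{A_0}$ is a sum of characters $\chi_A$ with $A$ of verge $A_0$, and each of these occurs.
\end{Theorem}

\begin{proof}
For $A$ of verge $A_0$, let $J_A$ be the group of all $u$ which fix the ordinary rows and satisfy $a_i(u-1)\in F_n$ for the anti-diagonal rows. The tensor product of the elementary modules is monomial. Its lines are indexed by the matrices $A$ of verge $A_0$, with each anti-diagonal vector $a_i$ taken modulo $F_n$. The line of $A$ has stabilizer $J_A$, which acts by the formula defining $\Psi_A$. So it suffices to decompose $\Ind_{J_A}^U\Psi_A$. Without anti-diagonal rows $J_A=H_A$, and we may assume that the type is $\fC_n$.

For an anti-diagonal row $i$ put $\Lambda_i=F_n/F_i$. This is a Lagrangian subspace in the flag of $W_i$, so $E_i\cap\Lambda_i\subseteq L_i$. If $u$ fixes the ordinary rows, then $x(u-1)+F_i\in E_i$ for all $x\in F_{i-1}^\perp$. It follows that $J_A\leq H_A$. The coset $J_Au$ of $u\in H_A$ is determined by the vectors $a_i(u-1)$ modulo $F_n$. Therefore
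\begin{equation}\label{index}
|H_A:J_A|\leq\prod\nolimits_i|L_i:L_i\cap\Lambda_i|=\prod\nolimits_i|\Lambda_i:\Lambda_i\cap L_i^\perp| ,
\end{equation}
where $i$ runs through the anti-diagonal rows.

Let $B$ arise from $A$ by replacing each of these $a_i$ by $a_i+d_i$ with $d_i\in F_n$. The spaces $E_i$ and $L_i$ do not change. If $u$ fixes the ordinary rows, then $d_i(u-1)+F_i\in E_i\cap\Lambda_i\subseteq L_i$. Hence $H_B=H_A$. For $u\in J_A$ the vectors $d_i$, $d_i(u-1)$ and $a_i(u^{\pm1}-1)$ lie in the totally isotropic space $F_n$. So \eqref{adj} gives $\Psi_B(u)=\Psi_A(u)$.

By \ref{stepprop} and \ref{main}\,1), the number of distinct characters $\Psi_B$ obtained in this way is the right hand side of \eqref{index}. They all occur in $\Ind_{J_A}^{H_A}\Psi_A$, which is therefore their sum. Now induce to $U$.
\end{proof}

We next show that orbit modules cannot replace the reduced ones. The case $y=0$ of the following decomposition is contained in \cite[Section 3]{AN1}.

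\begin{Prop}\label{counter}
Let $U$ be of type $\fC_n$, with $n\geq2$ and $p$ odd. For $z\neq0$ and $y\in\F_q$, let $A(z,y)$ be the main separated matrix with entry $z$ at $(n-1,n+2)$, entry $y$ at $(n,n+1)$, and zeros elsewhere. Then
\[
\C\cO_{A(z,y)}\cong\bigoplus_{s\in\F_q}\cM_{A(z,\,y-zs^2)} .
\]
For fixed $z$ these $q$ orbit modules are pairwise neither isomorphic nor orthogonal. There is no set of orbit modules such that every irreducible $\C U$-module occurs in exactly one of them.
\end{Prop}

\begin{proof}
All these modules are inflated from $U_{n-2}$, so for the decomposition let $n=2$. The module $\cM_{A(z,y')}$ is induced from the character $\theta(zu_{14}+y'u_{23})$ of the normal subgroup $\{u\mid u_{12}=0\}$. These modules have dimension $q$, and they are irreducible and pairwise non-isomorphic by \ref{irr} and \ref{iso}. The conjugates of the inducing character belong to the vectors $a_1=e_1+se_2$, $s\in\F_q$. On $\Stab(A(z,y))=Z\times U_1$ they are given by $\theta(zu_{14}+(y'+zs^2)u_{23})$. Frobenius reciprocity and a dimension count give the decomposition.

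Thus the constituents of $\C\cO_{A(z,y)}$ are indexed by a subset of $\F_q$ of size $(q+1)/2$, and $y$ is the only index of multiplicity one. Any two such subsets meet, and none is all of $\F_q$.

It remains to see that every orbit module $\C\cO_B$ containing some $\cM_{A(z,y')}$ is one of the $\C\cO_{A(z,y)}$. If row $i$ is the first non-zero row of $B$, then the inducing character of $\C\cO_B$ is non-trivial on the intersection of $\Stab(B)$ with the normal subgroup $\ker(U\to U_i)$. So this normal subgroup fixes no non-zero vector of $\C\cO_B$. Hence the first $n-2$ rows of $B$ are zero, and we may take $n=2$. The action of $Z$ gives $B_{14}=z$, and the action of $R$ clears the other entries of row $1$.
\end{proof}

\section{Supercharacter theories}\label{secsct}

We return to the general setting. Let $\cS(U)$ be the span of the path characters of $U$. In a supercharacter theory the supercharacters span the space of functions which are constant on superclasses \cite{DI}, and this space is closed under pointwise multiplication. We shall show that $\cS(U)$ is not closed under multiplication if $r\geq3$.

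\begin{Situation}\label{three}
Let $r=3$. Fix $g'\in U_2$ with $g'_{34}\neq0$. If $W_3\neq0$ we take an Eichler transformation of $W_2$ with vector $e_4$. Otherwise $e_4=e_{\bar3}$, and we take a transvection in this direction. We call $g\in U$ \textbf{special} if $g=\rho(h,t)g'$ with $h\in W_1$ and $h_2\neq0$. Then $g_{12}\neq0$, $g_{23}=0$ and $g_{34}\neq0$.

In case (O) put $D=1$ and $Z^*=\{\rho(w,t)\mid w\in F_2\}$. In cases (S) and (H) put $D=\{\rho(w,t)\mid w\in F_3^\perp\}$, and let $Z^*\leq U_1$ be the group of transvections in direction $e_{\bar2}$. In all cases $D$ is normal in $U$, and $Z^*$ is central modulo $D$. We write $C(g)$ for the preimage in $U$ of the conjugacy class of $gD$.\hfill$\square$
\end{Situation}

\begin{Lemma}\label{notin}
If $g$ is special, the characteristic function of $C(g)$ does not lie in $\cS(U)$.
\end{Lemma}

\begin{proof}
Put $\alpha=g_{12}$ and $\beta=g_{34}$. Let $\gamma$ consist of the linear steps given by $x\mapsto\beta x_3$ and $x\mapsto\alpha x_4$, followed by the step with trivial character. Then
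\[
H_\gamma=\{u\mid u_{23}=u_{34}=0\},\qquad\Psi_\gamma(u)=\theta(\beta u_{13}+\alpha u_{24}).
\]
The group $D$ acts trivially on $\cM_\gamma$. Since $H_\gamma$ is normal and does not contain $g$, we have $\chi_\gamma(g)=0$.

The same formula defines a linear character $\lambda$ of the normal subgroup $T=\{u\mid u_{23}=0\}$, which contains $g$. For $k\in U$ we have
\[
(kgk^{-1})_{13}=g_{13}-\alpha k_{23},\qquad(kgk^{-1})_{24}=g_{24}+\beta k_{23}.
\]
So $\lambda(kgk^{-1})=\lambda(g)$, and $\Ind_T^U\lambda$ does not vanish at $g$. As this character is a summand of $\chi_\gamma$, some irreducible constituent of $\chi_\gamma$ does not vanish at $g$.

Suppose that the characteristic function of $C(g)$ lies in $\cS(U)$. By the last assertion of \ref{main}, $\eta(g)/\eta(1)$ is then the same for all irreducible constituents $\eta$ of $\chi_\gamma$. Hence it equals $\chi_\gamma(g)/\chi_\gamma(1)=0$, a contradiction.
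\end{proof}

\begin{Lemma}\label{single}
Every irreducible character of $U/D$ which is non-trivial on $Z^*$ is a path character.
\end{Lemma}

\begin{proof}
The character occurs in some $\chi_\gamma$, and we show that $\chi_\gamma$ is irreducible. By \ref{irr} it suffices to show that the second step satisfies $P=G$ or $E=W_2$.

In case (O) the first step is linear, given by $\varphi$ say, and $\rho(w,t)\in Z^*$ acts by the scalar $\theta(\varphi(w))$. So $e_{\bar2}\notin\ker\varphi$, and the second step is an arm step.

In cases (S) and (H) the group $D\supseteq Z$ has non-zero fixed vectors in $\cM_\gamma$. So the first step is linear and $\varphi$ vanishes on $F_3^\perp$. Then $D$ acts trivially and $Z^*$ acts by scalars. As these are non-trivial, the second step is anti-diagonal. Its space $E$ is $W_2$ or $F_3^\perp/F_2$. In the latter case $L=F_3/F_2=\rad E$, so $M=E$ and $P=G$.
\end{proof}

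\begin{Lemma}\label{notconj}
There are a special element $g$ and an element $z\in Z^*$ with $C(g)\neq C(gz)$.
\end{Lemma}

\begin{proof}
In cases (S) and (H) take any special $g$ and any $z\neq1$. The images $g'$ and $g'z$ of $g$ and $gz$ in $U_1$ are not conjugate, because $\rank(g'z-1)=\rank(g'-1)+1$.

In case (O) choose a linear form $\varphi$ on $W_1$ which is fixed by $g'$ and satisfies $\varphi(e_{\bar2})=1$. If $\rad W\neq0$ we also require $\varphi(\rad W)\neq0$. This is possible, since then $\rad W=\langle e_4\rangle$ and $W_1(g'-1)$ is spanned by $e_4-Q(e_4)e_{\bar3}$.

We claim that the $U_1$-orbit of $\varphi$ does not contain all the forms $x\mapsto\varphi(x)+cx_2$, $c\in\F_q$. By \ref{onto} the stabilizer $G_1(\ker\varphi)$ of $\varphi$ maps onto $U_2$. So the orbit is an orbit of the Eichler transformations of $W_1$. It therefore consists of the forms
\[
x\mapsto\varphi(x)+\big(\varphi(w)-Q(w)\big)x_2-(x,w),\qquad w\in W_2 .
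\]
Such a form differs from $\varphi$ by a multiple of $x_2$ only if $w\in\rad W$. On $\rad W$ the function $\varphi-Q$ takes fewer than $q$ values: either $\rad W=0$, or the function is additive and vanishes on some non-zero vector. This proves the claim.

Let $\Omega$ be the set of $g'$-fixed forms in this orbit. The character $\chi=\Ind_{P_\varphi}^U\psi_\varphi$ has the values
\[
\chi(\rho(h,t)g')=\sum\nolimits_{\varphi'\in\Omega}\theta(\varphi'(h)),\qquad h\in W_1.
\]
If these vanished for all $h$ with $h_2\neq0$, then by Fourier inversion $\Omega$ would be stable under adding multiples of $x\mapsto x_2$. As $\varphi\in\Omega$, this contradicts the claim. So $\chi(g)\neq0$ for some special $g$. Since $Z^*$ acts in $\chi$ by a non-trivial scalar character, $\chi(gz)\neq\chi(g)$ for some $z\in Z^*$.
\end{proof}

\begin{Theorem}\label{sct}
The path characters of $U$ are the supercharacters of a supercharacter theory if and only if $r\leq2$. In particular, for odd $p$ the characters of the main separated orbit modules form a supercharacter theory in type $\fB_n$ if and only if $n\leq2$, and in type $\fD_n$ if and only if $n\leq3$.
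\end{Theorem}

\begin{proof}
If $r\leq2$, the path characters are the irreducible characters by \ref{irr}, and the superclasses are the conjugacy classes.

Let $r=3$ and take $g,z$ as in \ref{notconj}. Let $\vartheta$ be the characteristic function of $C(g)$ minus that of $C(gz)=C(g)z$. This is a class function of $U/D$ which is orthogonal to all irreducible characters trivial on $Z^*$. So $\vartheta\in\cS(U)$ by \ref{single}. But $(\vartheta+\vartheta^2)/2$ is the characteristic function of $C(g)$, so $\vartheta^2\notin\cS(U)$ by \ref{notin}.

Finally let $r>3$. The paths beginning with the linear step $\varphi=0$ give the inflations of the path modules of $U_1$. The other path modules have no non-zero $R$-fixed vectors. Hence $\cS(U_1)$ consists of the functions in $\cS(U)$ which are constant on the cosets of $R$. By induction it is not closed under multiplication, and so neither is $\cS(U)$.
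\end{proof}

\begin{Remark}
The obstruction in \ref{notin} comes from the crossing main conditions $(1,3)$ and $(2,4)$, which already give a reducible Andr\'e-Yan supercharacter of the unitriangular group of degree $4$. Thus the path characters of $U$ form a supercharacter theory exactly when they are all irreducible. We have not determined, for $r\geq3$, the coarsest supercharacter theory in which all path characters are constant on superclasses.\hfill$\square$
\end{Remark}

\end{document}
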